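\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Structure and long-time behavior of the reaction front
between two species with arbitrary diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reaction-diffusion system for the irreversible reaction
$mA+nB\to C$. G\'alfi and R\'acz, Cornell and Droz, and Koza predicted
that initially separated reactants develop a self-similar front of width
$t^{(m+n-1)/(2(m+n+1))}$. Earlier proofs require equal diffusivities and
either $m=n=1$ or $m=n>3$. We prove the prediction for all positive
diffusivities, all $m,n\ge1$, and all bounded initial data whose excess
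of one reactant over the other has mean values of opposite signs at the
two ends of the line. The same profile is shown to appear, in any
dimension, at every nondegenerate point of the interface in the fast
reaction limit. Finally, for a reactant of order greater than one and
with decaying initial tail, we prove that the quotient of its
concentration and the front profile converges on the whole diffusive
scale. Beyond the front, the limit is given by an ultra-singular
self-similar solution.
\end{abstract}

\section{Introduction}

The standard continuum model of an irreversible reaction $mA+nB\to C$
limited by diffusion is the system
\begin{equation}\label{eq:ab}
a_t=D_A\Delta a-mk\,a^mb^n,\qquad b_t=D_B\Delta b-nk\,a^mb^n .
\end{equation}
Here $a,b\ge0$ are the concentrations of the reactants, $D_A,D_B>0$ are
their diffusivities, $k>0$ is the rate constant, and $m,n\ge1$ need not
be integers. When the reactants start on opposite sides of a plane, they
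are consumed in a thin moving zone, the {\em reaction front}. For
$m=n=1$ and $D_A=D_B$, G\'alfi and R\'acz \cite{GR} found that this zone
has width of order $t^{1/6}$ and that the peak reaction rate decays like
$t^{-2/3}$. These laws were soon compared with experiments \cite{KK}. The
theory was extended to higher orders by Cornell and Droz \cite{CD} and to
unequal diffusivities by Koza \cite{Koza} (see also \cite{Magnin}). All
these derivations are formal. They assume a scaling ansatz, or that time
derivatives may be dropped inside the front.

Multiplying $a$ and $b$ by suitable constants, proportional to $D_A/m$
and $D_B/n$, we may write the one-dimensional problem as
\begin{equation}\label{eq:uv}
\left\{\begin{array}{ll}
\sigma_1u_t=u_{xx}-u^mv^n, & (x,t)\in\R\times(0,\infty),\\
\sigma_2v_t=v_{xx}-u^mv^n, & (x,t)\in\R\times(0,\infty),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\R,
\end{array}\right.
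\end{equation}
where $\sigma_1=1/D_A$ and $\sigma_2=1/D_B$. The model data are
$u_0=u_+\mathbf 1_{x>0}$ and $v_0=v_-\mathbf 1_{x<0}$, with constants
$u_+,v_->0$. Set
\begin{equation}\label{eq:exp}
\nu=m+n+1,\qquad \gamma=\frac1\nu,\qquad \alpha=\frac12-\frac1\nu .
\end{equation}
The prediction is that there is a front position $x_f(t)\sim\xi\sqrt t$
near which
\begin{equation}\label{eq:pred}
u\approx t^{-\gamma}U_J\Big(\frac{x-x_f(t)}{t^\alpha}\Big),\qquad
v\approx t^{-\gamma}V_J\Big(\frac{x-x_f(t)}{t^\alpha}\Big).
\end{equation}
Here $(U_J,V_J)$ is the stationary solution carrying a flux $J$, and
$\xi$ and $J$ are determined by a free boundary problem on the scale
$\sqrt t$.

On the scale $\sqrt t$ the picture is rigorous. The fast reaction limit
of such systems has been studied since the work of Evans \cite{Evans}
(see also \cite{DHMP}), and Crooks and Hilhorst \cite{CH} proved
convergence to a self-similar segregated state for arbitrary
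diffusivities. In this limit, however, the front shrinks to a point. Its
interior was resolved by Schenkel, Wittwer and Stubbe \cite{SWS} for
$m=n=1$, and by van Baalen, Schenkel and Wittwer \cite{BSW} for $m=n>3$.
The latter also found that the minority reactant has a nontrivial profile
on the scale $\sqrt t$, which is singular at the front. Both papers
assume $D_A=D_B$. In that case $u-v$ solves the heat equation, so the
position of the front and the flux into it are known in advance, and
\eqref{eq:uv} reduces to one scalar equation. To our knowledge,
\eqref{eq:pred} has not been proved for any $m,n$ when $D_A\ne D_B$, nor
for $m=n=2$ or $3$ when $D_A=D_B$.

In this paper we prove \eqref{eq:pred} for all $D_A,D_B>0$ and all
$m,n\ge1$. Our point of view comes from the work of Gordon and Muratov
\cite{GM} on the equation $u_t=u_{xx}-u^p$ with a boundary source. They
divide the solution by the steady state and show that the quotient tends
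to a function of $x/\sqrt t$. This function is determined by an
{\em ultra-singular} self-similar solution, that is, one fed by a source
of infinite strength, and the convergence is proved with barriers of
product form. In \eqref{eq:uv}, the front acts as a source of each
reactant for the region occupied by the other. We show that, for $n>1$
and suitably decaying $v_0$, the quotient of $v$ and the profile in
\eqref{eq:pred} converges in the same way.

The new difficulty is that this source is not prescribed. Its position
must be found to within $o(t^\alpha)$, and no closed equation for $u-v$
is available. We use the fact that $u-v$ solves the limiting free
boundary problem up to an error proportional to $\min(u,v)$. This error
is exactly of the critical size in the supremum norm, but is smaller by a
power in $L^2$. That gain allows us to carry the flux from the diffusive
scale down to the width of the front, where a rigidity argument
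identifies the profile. The argument is local and works in any dimension.

Several of the tools are borrowed. The iteration over scales is the
compactness method of Avellaneda and Lin \cite{AL} and Caffarelli
\cite{Caf}, with compactness supplied by Tartar's Fourier argument
\cite{Tartar}. The $L^p$ bound in Lemma \ref{l:point} is a local form of
the estimate of Hollis, Martin and Pierre \cite{HMP}. Rigidity is proved
by sliding, as in \cite{BH}, and Section \ref{s:long} starts from an
$H^{-1}$ estimate in the spirit of \cite{BC}. For uniqueness of the
singular profile we use the monotonicity that underlies the convexity
argument of \cite{GM} and \cite{BO}.

Some questions are left open. Unlike \cite{SWS,BSW}, we obtain no rate of
convergence to the profile. We do not treat an immobile reactant, for
which different exponents are expected \cite{BS}, or degenerate points of
the interface in higher dimensions. Nor do we describe, on the scale
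$\sqrt t$, the very small tail of a reactant of order one.

Section \ref{s:layer} contains the local result on the reaction layer
(Theorem \ref{t:layer}). In Section \ref{s:long} we deduce
\eqref{eq:pred} (Theorem \ref{t:long}), and in Section \ref{s:tail} we
construct the ultra-singular profile and prove convergence of the
quotient (Theorem \ref{t:tail}).

\section{Stationary fronts and the reaction layer}\label{s:layer}

Let $N\ge1$, and consider nonnegative classical solutions of
\begin{equation}\label{eq:eps}
\sigma_1u_t=\Delta u-\eps^{-\nu}u^mv^n,\qquad
\sigma_2v_t=\Delta v-\eps^{-\nu}u^mv^n
\end{equation}
in open subsets of $\R^N\times\R$. If $(u,v)$ is a solution, then
$r^{-1}(u,v)(x_0+rx,t_0+r^2t)$ is a solution with $\eps/r$ in place of
$\eps$. We call this {\em rescaling by $r$}. Throughout,
\[
w=u-v,\qquad \mu=\min(u,v),\qquad E(s)=\sigma_1s^+-\sigma_2s^-,\qquad
\theta=\frac1{m+n}.
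\]
Since $u=w^++\mu$ and $v=w^-+\mu$, subtracting the two equations gives
\begin{equation}\label{eq:w}
\partial_t\big(E(w)+(\sigma_1-\sigma_2)\mu\big)=\Delta w .
\end{equation}

For $P=(x,t)$ we write $Q_r(P)=B_r(x)\times(t-r^2,t+r^2)$ and
$Q_r=Q_r(0)$, and we use the averaged norm
$\|f\|_Q=(|Q|^{-1}\int_Qf^2)^{1/2}$. Affine functions are affine in $x$
and independent of $t$. We use without comment the maximum principle, the
interior $L^p$ and Schauder estimates for the heat equation, and the
local bound of a subsolution by its $L^2$ norm \cite{LSU}.

The stationary front is defined by
\begin{equation}\label{eq:UV}
U''=V''=U^mV^n,\qquad U-V=z,\qquad U(-\infty)=V(+\infty)=0 .
\end{equation}

\begin{lemma}\label{l:front}
Problem \eqref{eq:UV} has exactly one positive solution, and $U'>0>V'$.
If $n>1$ and $\beta=(m+2)/(n-1)$, then
$z^\beta V(z)\to(\beta(\beta+1))^{1/(n-1)}$ as $z\to+\infty$.
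\end{lemma}

\begin{proof}
We must solve $U''=U^m(U-z)^n$ with $U>z^+$ and $U-z^+\to0$ at
$\pm\infty$. The right-hand side increases with $U$ in this range, which
gives uniqueness. The function $z^+$ is a subsolution. Let $s$ be the
solution of $s''=s^{m+n}$ on $(0,\infty)$ with $s'(0)=-\frac12$ and
$s(\infty)=0$; it is a translate of a negative power. Then $z^++s(|z|)$
is a $C^2$ supersolution, so there is a solution between the two. Neither
$U$ nor $V$ can vanish, by uniqueness for the initial value problem. Both
are then strictly convex, and monotonicity follows.

For $z>0$ we have $z\le U\le z+U(0)$. Put
$c=(\beta(\beta+1))^{1/(n-1)}$. Then $cz^{-\beta}$ is a supersolution of
$V''=U^mV^n$, and $c(z+h)^{-\beta}$ is a subsolution if $h\ge U(0)$. For
large $h$, comparison gives $c(z+h)^{-\beta}\le V\le cz^{-\beta}$.
\end{proof}

For $J>0$ we set $(U_J,V_J)(z)=J^{2/\nu}(U,V)(J^{1-2/\nu}z)$. This pair
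satisfies the differential equations in \eqref{eq:UV}, with $U_J-V_J=Jz$.
Our first result says that closeness of $w$ to a nonconstant affine
function at unit scale determines the solution at scale $\eps$.

\begin{theorem}\label{t:layer}
There are $\delta_*>0$ and $C$, depending only on
$N,m,n,\sigma_1,\sigma_2$ and $J>0$, with the following property. Let
$(u,v)$ solve \eqref{eq:eps} in $Q_1$ with $\eps\le\delta_*$, and suppose
that $\|w-c-Jx_N\|_{Q_1}\le\delta\le\delta_*$ for some $c\in\R$.
\begin{itemize}
\item[(i)] In $Q_{1/2}$ we have $\mu\le C\eps$ and
$|w-c-Jx_N|\le C\big(\delta+\sqrt{\eps(1+|c|)}\big)$.
\item[(ii)] If $P_0$ and $P=P_0+(y,s)$ lie in $Q_{1/2}$ and $w(P_0)=0$,
then
\[
|w(P)-Jy_N|\le C\big(\delta r+\sqrt{\eps r}\big),\qquad
r=|y|+|s|^{1/2}+\eps .
\]
\item[(iii)] For any sequence of such solutions with $\eps,\delta\to0$,
and any choice of zeros $P_0\in Q_{1/4}$ of $w$,
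\[
\eps^{-1}(u,v)\big(P_0+(\eps y,\eps^2s)\big)\to(U_J,V_J)(y_N)
\quad\text{in }C^{2,1}_{\rm loc}(\R^N\times\R).
\]
\end{itemize}
\end{theorem}

The proof requires three lemmas. The first provides the gain in $L^2$
mentioned in the introduction.

\begin{lemma}\label{l:mu}
Let $(u,v)$ solve \eqref{eq:eps} in $Q_1$ with $\eps\le1$. Suppose that
$\|w-\ell\|_{Q_1}\le1$, where $\ell$ is affine and $|\nabla\ell|\le M$.
Then $\|\mu\|_{Q_{3/4}}\le C(M)\,\eps^{1+\theta}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\ell(0)\le0$, so that $\|w^+\|_{Q_1}\le1+M$.
Let $\chi$ be the fourth power of a cutoff function that is supported in
$Q_1$ and equals $1$ on $Q_{3/4}$. Then
$|\chi_t|+|\Delta\chi|\le C\chi^{1/2}\le C\chi^\theta$. The equation for
$u=w^++\mu$ and H\"older's inequality give
\[
I:=\int\chi\mu^{m+n}\le\int\chi u^mv^n
=\eps^\nu\int u\,(\sigma_1\chi_t+\Delta\chi)\le C\eps^\nu(1+I^\theta).
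\]
Hence $I\le C\eps^\nu$. It remains to note that $m+n\ge2$ and
$\nu\theta=1+\theta$.
\end{proof}

Let $\Sigma$ be the closed interval with endpoints $\sigma_1,\sigma_2$.
We call a function $\sigma(x)$ {\em flat} if it equals $\sigma_1$ on a
half-space and $\sigma_2$ on the complement.

\begin{lemma}\label{l:lin}
There is $C_0$ such that for every $\rho\in(0,\frac14]$ there is $\eta>0$
with the following property. Let $\tilde\sigma$ be measurable with values
in $\Sigma$, let $\sigma$ be flat, and suppose that
\[
\partial_t(\tilde\sigma f+g)=\Delta f\ \text{ in }Q_{3/4},\qquad
\|f\|_{Q_1}\le1,\qquad
\|g\|_{Q_{3/4}}+\|\tilde\sigma-\sigma\|_{Q_{3/4}}\le\eta .
\]
Then there is an affine $\ell$ with $|\ell(0)|+|\nabla\ell|\le C_0$ and
$\|f-\ell\|_{Q_\rho}\le C_0\rho^{7/4}$.
\end{lemma}

\begin{proof}
Suppose first that $\tilde\sigma=\sigma(x)$ and $g=0$. Mollify in $t$ and
test the equation with $\chi^2f$ and $\chi^2f_t$, where $\chi$ is a
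cutoff function. This bounds $\nabla f$ and $f_t$ in $L^2_{\rm loc}$.
Since $f_t$ solves the same equation, every $\partial_t^jf$ is bounded in
$L^2_{\rm loc}$, and therefore locally in $L^\infty_tL^2_x$. Elliptic
bootstrapping in $\Delta\partial_t^jf=\sigma\partial_t^{j+1}f$ then
bounds each $\partial_t^jf$ locally in $L^\infty_tW^{2,p}_x$, for every
$p<\infty$. In particular, $f_t$ is bounded on $Q_{1/2}$ and $f(\cdot,0)$
is bounded in $C^{1,3/4}(B_{1/2})$. So the conclusion holds for all
$\rho$, with a constant $C_1$ and with $\ell$ the Taylor polynomial of
$f(\cdot,0)$ at the origin.

Put $C_0=C_1+1$. If the lemma fails for some $\rho$, there are
counterexamples $f_i,g_i,\tilde\sigma_i$ with $\eta\to0$. Along a
subsequence, $f_i\rightharpoonup f$ in $L^2$, and $\tilde\sigma_i$
converges in measure on $Q_{3/4}$ to a function $\sigma$ that is flat
there. Thus $\partial_t(\sigma f)=\Delta f$, and we reach a contradiction
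once we show that $\psi_i=f_i-f\to0$ strongly in $L^2(Q_{1/2})$.

We have $\partial_th_i=\Delta\psi_i$, where
$h_i=\tilde\sigma_i\psi_i+g_i+(\tilde\sigma_i-\sigma)f$, and the last two
terms tend to zero in $L^2$. For $\chi\in C_c^\infty(Q_{3/4})$,
\[
\partial_t(\chi h_i)-\Delta(\chi\psi_i)
=\chi_th_i+\psi_i\Delta\chi-2\nabla\cdot(\psi_i\nabla\chi).
\]
Let $A,B$ be the Fourier transforms of $\chi h_i$ and $\chi\psi_i$, in
the variables $(\omega,\tau)$. Then
$|\sqrt{-1}\,\tau A+|\omega|^2B|\le(1+|\omega|)G$, with $G$ bounded in
$L^2$. Multiplying by $\bar A$ and taking the real part, and then by
$\bar B$ and taking the imaginary part, we obtain
\[
|{\rm Re}\,A\bar B|\le\frac{1+|\omega|}{|\tau|+|\omega|^2}\,G\,(|A|+|B|).
\]
The first factor tends to zero at infinity. On bounded sets, $B\to0$
pointwise and boundedly, because $\psi_i\rightharpoonup0$. By
Plancherel's theorem $\int\chi^2h_i\psi_i\to0$, and hence
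$\int\chi^2\tilde\sigma_i\psi_i^2\to0$.
\end{proof}

The last lemma passes from $L^2$ bounds to pointwise bounds on one side
of the layer. It also holds with the roles of $(u,m)$ and $(v,n)$
exchanged.

\begin{lemma}\label{l:point}
Let $(u,v)$ solve \eqref{eq:eps} in $Q_1$, with an arbitrary rate
$k=\eps^{-\nu}$. Suppose that $\|u-\ell\|_{Q_1}+\|v\|_{Q_1}\le\delta$ and
$\delta+\sup_{B_1}|\ell|\le M$, where $\ell$ is affine. Then for every
$\kappa>0$,
\[
v(0)\le C\delta,\qquad
|u(0)-\ell(0)|\le C_\kappa\,\delta\,(1+kM^m\delta^{n-1})^\kappa .
\]
\end{lemma}

\begin{proof}
Since $v$ and $u-\ell$ are subsolutions of heat equations, $v\le C\delta$
and $u\le CM$ in $Q_{7/8}$. Put $f=(u-\ell)/\delta$ and
$L=1+kM^m\delta^{n-1}$. Then $|\sigma_1f_t-\Delta f|\le CL$ in $Q_{7/8}$,
so the parabolic H\"older seminorm of $f$ of exponent $\frac12$ on
$Q_{1/2}$ is at most $CL$.

We also have
$(\sigma_1\partial_t-\Delta)f=(\sigma_2\partial_t-\Delta)(v/\delta)$. Let
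$\chi\in C_c^\infty(Q_{7/8})$ equal $1$ on $Q_{3/4}$, and put
\[
f_1=(\sigma_1\partial_t-\Delta)^{-1}(\sigma_2\partial_t-\Delta)
(\chi v/\delta).
\]
The parabolic Calder\'on--Zygmund estimate gives $\|f_1\|_{L^p}\le C_p$
for $1<p<\infty$. The difference $f-f_1$ solves a heat equation in
$Q_{3/4}$ and is bounded in $L^2$. Hence $\|f\|_{L^p(Q_{1/2})}\le C_p$.
Averaging over $Q_r$ gives $|f(0)|\le C_pr^{-(N+2)/p}+CLr^{1/2}$. We take
$r=\frac12L^{-2}$ and $p$ large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:layer}.} Dividing $u$ and $v$ by
$J$ multiplies $\eps$ by a constant, so we may assume $J=1$. There are
four steps.

\step{1} We approximate $w$ by affine functions at all scales above
$\eps$. Fix $P\in Q_{1/2}$. Choose $\rho\le\frac14$ with
$C_0\rho^{1/4}\le1$, take $\eta$ from Lemma \ref{l:lin}, and put
\[
r_j=\tfrac12\rho^j,\qquad
\delta_j=\Lambda\big(\delta r_j^{1/2}+(\eps/r_j)^{1+\theta}\big).
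\]
We consider only those $j$ with $r_j\ge K\eps$. The constants $\Lambda$,
$K$ and $\delta_*$ are chosen in this order. Since
$\sum\delta_j\le C\Lambda(\delta_*+K^{-1})$, this sum may be assumed as
small as we wish. We claim that there are affine functions $\ell_j$, with
$\ell_0=c+x_N$, such that
\begin{equation}\label{eq:ind}
\|w-\ell_j\|_{Q_{r_j}(P)}\le r_j\delta_j,\qquad
\frac{|(\ell_{j+1}-\ell_j)(P)|}{r_j}+|\nabla(\ell_{j+1}-\ell_j)|
\le C_0\delta_j .
\end{equation}

The first bound holds for $j=0$ if $\Lambda$ is large. Suppose that
$\ell_0,\dots,\ell_j$ have been found. Then
$\frac12\le|\nabla\ell_j|\le2$. Rescale by $r_j$ about $P$, keeping the
same names for the functions, and set
\[
f=\frac{w-\ell_j}{\delta_j},\qquad
g=\frac{(\sigma_1-\sigma_2)\mu}{\delta_j},\qquad
\tilde\sigma=\frac{E(w)-E(\ell_j)}{w-\ell_j},\qquad \sigma=E'(\ell_j),
\]
with $\tilde\sigma=\sigma$ where $w=\ell_j$. By \eqref{eq:w},
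$\partial_t(\tilde\sigma f+g)=\Delta f$. Lemma \ref{l:mu} gives
$\|g\|_{Q_{3/4}}\le C/\Lambda\le\eta/2$. Moreover, $\tilde\sigma\ne\sigma$
only where $|\ell_j|\le|w-\ell_j|$. This set lies in
$\{|\ell_j|\le\delta_j^{1/2}\}\cup\{|w-\ell_j|\ge\delta_j^{1/2}\}$, which
has measure at most $C\delta_j^{1/2}$. So Lemma \ref{l:lin} applies. It
gives $\ell_{j+1}$ with
$\|w-\ell_{j+1}\|_{Q_\rho}\le\rho^{3/2}\delta_j\le\rho\delta_{j+1}$, and
the claim follows.

From now on constants may depend on $\Lambda$ and $K$. For
$K\eps\le r\le\frac12$, let $\ell_{P,r}=\ell_j$, where $r_{j+1}<r\le r_j$.
By \eqref{eq:ind} and Lemma \ref{l:mu},
\begin{equation}\label{eq:camp}
\begin{gathered}
\|w-\ell_{P,r}\|_{Q_r(P)}\le C\big(\delta r^{3/2}+\eps(\eps/r)^\theta\big),
\qquad \|\mu\|_{Q_{r/2}(P)}\le C\eps(\eps/r)^\theta,\\
|\nabla\ell_{P,r}-e_N|\le C\big(\delta+(\eps/r)^{1+\theta}\big).
\end{gathered}
\end{equation}
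Put $X(P)=\ell_{P,K\eps}(P)$. Summing \eqref{eq:ind} gives
$|\ell_{P,r}(P)-X(P)|\le C(\delta r+\eps)$. If $x^P$ denotes the position
of $P$, it follows that
\begin{equation}\label{eq:X}
\|w-X(P)-(x_N-x_N^P)\|_{Q_r(P)}\le C(\delta r+\eps),\qquad
|X(P)-c-x_N^P|\le C(\delta+\eps).
\end{equation}

\step{2} We prove (i) and (ii). Suppose that $X=X(P)\ge0$; the other case
is symmetric. Then $v\le|w-X|+\mu$, so on $Q_{K\eps/2}(P)$ we have
$\|u-X\|+\|v\|\le C\eps$. Apply Lemma \ref{l:point} on this cylinder to
$(u,v)/\eps$, with $k=K^2/4$, $M=C+X/\eps$ and $\kappa=1/(2m)$. The
result is
\begin{equation}\label{eq:pt}
\mu(P)\le C\eps,\qquad |w(P)-X(P)|\le C\big(\eps+\sqrt{\eps|X(P)|}\big).
\end{equation}
Together with \eqref{eq:X}, this proves (i).

If $w(P_0)=0$, then \eqref{eq:pt} gives $|X(P_0)|\le C\eps$. Let $P$ and
$r$ be as in (ii). We have
\[
|X(P)-X(P_0)-y_N|\le C(\delta r+\eps).
\]
For $Kr\le\frac14$ this follows from the first bound in \eqref{eq:X},
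used on $Q_{Kr}(P_0)\subset Q_{2Kr}(P)$. For larger $r$ it follows from
the second. In particular $|X(P)|\le Cr$, and \eqref{eq:pt} yields (ii).

\step{3} We pass to the limit in (iii). By (i) and (ii) the rescaled
solutions are locally uniformly bounded. A subsequence therefore
converges in $C^{2,1}_{\rm loc}$ to a solution of \eqref{eq:eps} with
$\eps=1$ on $\R^N\times\R$. We denote it again by $(u,v)$, and we note
that $w(0)=0$ and $\mu\le C$. By \eqref{eq:camp}, for every point $P$ and
every $R\ge K$ there is a constant $c_{P,R}$ such that
\[
\|w-y_N-c_{P,R}\|_{Q_R(P)}+\|\mu\|_{Q_{R/2}(P)}\le CR^{-\theta}.
\]
Comparing nested cylinders, we see that $c_{P,R}$ has a limit $c_\infty$
as $R\to\infty$, that this limit does not depend on $P$, and that
$|c_{P,R}-c_\infty|\le CR^{-\theta}$.

Put $z=y_N+c_\infty$. Taking $R=K$ shows that $u$ and $v$ are bounded on
each slab $|z|\le M$. At a point $P$ where $z=R$ is large, we have
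$\|u-z\|+\|v\|\le CR^{-\theta}$ on $Q_{R/2}(P)$. Lemma \ref{l:point},
with $k=R^2/4$ and $M=CR$, gives
$|u(P)-R|+v(P)\le C_\kappa R^{-\theta+\kappa(m+2)}$. We take $\kappa$
small and argue in the same way for negative $z$. Thus
\begin{equation}\label{eq:far}
|u-z^+|+|v-z^-|\to0\quad\text{uniformly as }|z|\to\infty .
\end{equation}

\step{4} We show that $(u,v)=(U,V)(z)$. Since $w(0)=0$, this forces
$c_\infty=0$ and completes the proof.

Let $\mathcal C$ be the closure in $C^{2,1}_{\rm loc}$ of the set of
translates of $(u,v)$ in $y_1,\dots,y_{N-1}$ and $s$. It is compact, and
its members solve the system and satisfy \eqref{eq:far}. They are
positive by the strong maximum principle. Hence $u$ and $v$ are bounded
away from zero on each slab. For $h>0$ put $p_h=u-U(z+h)$ and
$q_h=V(z+h)-v$. These functions decrease in $h$ and satisfy
\[
\sigma_1\partial_sp_h-\Delta p_h=-\lambda_1p_h+\lambda_2q_h,\qquad
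\sigma_2\partial_sq_h-\Delta q_h=\lambda_1p_h-\lambda_2q_h ,
\]
where $\lambda_1,\lambda_2\ge0$ are locally bounded difference quotients.

Fix $h_0>0$. By \eqref{eq:far} there is $M$ such that, for all $h\ge h_0$,
we have $p_h<0$ when $z\ge M$ and $q_h<0$ when $z\le-M$. We claim that if
$h\ge h_0$ and $p_h,q_h\le0$ for $|z|\le M$, then $p_h,q_h\le0$
everywhere. Indeed, for $z>M$ the function $q_h^+$ is a bounded
subsolution of a heat equation, defined for all times. On a slab
$M<z<M'$ it is therefore bounded by its boundary values, which tend to
zero as $M'\to\infty$. The same argument applies to $p_h^+$ for $z<-M$.

By the claim with $h_0=1$, we have $p_h,q_h\le0$ everywhere when $h$ is
large. Let $h_*$ be the infimum of such $h>0$. Suppose that $h_*>0$, and
take the $M$ that corresponds to $h_0=h_*/2$. If the supremum of
$p_{h_*}$ over $|z|\le M$ is zero, then for some member of $\mathcal C$
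we have $p_{h_*},q_{h_*}\le0$, with $p_{h_*}=0$ at some point. By the
strong maximum principle $p_{h_*}$ vanishes at all earlier times, which
contradicts $p_{h_*}\to-h_*$ as $z\to+\infty$. The same reasoning applies
to $q_{h_*}$. Both suprema are thus negative, and the claim allows us to
decrease $h_*$, a contradiction. Hence $u\le U(z)$ and $v\ge V(z)$.
Exchanging the two species and reversing $z$ gives the opposite
inequalities. \hfill$\Box$

\begin{remark}\label{r:fast}
Consider a sequence of solutions of \eqref{eq:eps} with $\eps\to0$.
Suppose that $w\to\bar w$ in $L^2$ near a point $P_*$, and that $\bar w$
is differentiable at $P_*$, with $\bar w(P_*)=0$ and
$\nabla\bar w(P_*)=Je_N$, $J>0$. Rescale about $P_*$ by a factor that
tends to zero slowly enough. Then Theorem \ref{t:layer} applies with
$\delta\to0$, and its conclusions (ii) and (iii) are invariant under
rescaling. So (iii) holds for all zeros $P_0\to P_*$, and for all points
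$P=P_0+(y,s)\to P_*$ we have
\begin{equation}\label{eq:lip}
w(P)=Jy_N+o(r)+O(\sqrt{\eps r}),\qquad r=|y|+|s|^{1/2}+\eps .
\end{equation}
Thus the layer has the profile $(U_J,V_J)$ at every nondegenerate point
of the limiting interface, regardless of its shape and of the initial and
boundary conditions.
\end{remark}

\section{Long-time behavior of the front for problem \eqref{eq:uv}}
\label{s:long}

Let $u_0,v_0\in L^\infty(\R)$ be nonnegative. Then \eqref{eq:uv} has a
unique bounded solution, which is nonnegative and classical for $t>0$. We
assume that there are $u_+,v_->0$ such that
\begin{equation}\label{eq:H}
H(x):=\int_0^x\big(\sigma_1u_0-\sigma_2v_0-\sigma_1u_+\mathbf 1_{y>0}
+\sigma_2v_-\mathbf 1_{y<0}\big)\,dy=o(|x|)\quad\text{as }|x|\to\infty .
\end{equation}
The data need not be monotone or segregated, and need not have limits at
infinity. Define $\xi\in\R$ and $J>0$ by
\begin{equation}\label{eq:xi}
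u_+=J\int_0^\infty e^{-\sigma_1(s^2+2\xi s)/4}\,ds,\qquad
v_-=J\int_0^\infty e^{-\sigma_2(s^2-2\xi s)/4}\,ds .
\end{equation}
The ratio of the two integrals decreases strictly from $\infty$ to $0$ as
$\xi$ increases, so $\xi$ and $J$ are uniquely determined. Let
$W\in C^1(\R)$ be given by
\[
W(\xi)=0,\qquad W'(\zeta)=J\left\{\begin{array}{ll}
e^{-\sigma_1(\zeta^2-\xi^2)/4},&\zeta\ge\xi,\\
e^{-\sigma_2(\zeta^2-\xi^2)/4},&\zeta\le\xi .
\end{array}\right.
\]
Then $W(+\infty)=u_+$, $W(-\infty)=-v_-$, and $\bar w(x,t)=W(x/\sqrt t)$
solves $\partial_tE(\bar w)=\bar w_{xx}$ in the sense of distributions.

\begin{theorem}\label{t:long}
Let $\sigma_1,\sigma_2>0$ and $m,n\ge1$, and assume \eqref{eq:H}. Given
$L>|\xi|$, for all large $t$ the function $(u-v)(\cdot,t)$ has exactly
one zero $x_f(t)$ in $[-L\sqrt t,L\sqrt t]$. As $t\to\infty$, we have
$x_f(t)/\sqrt t\to\xi$ and
\begin{align}
(u,v)(\zeta\sqrt t,t)&\to(W^+,W^-)(\zeta)
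&&\text{in }C_{\rm loc}(\R),\label{eq:outer}\\
t^\gamma(u,v)(x_f(t)+zt^\alpha,t)&\to(U_J,V_J)(z)
&&\text{in }C^2_{\rm loc}(\R).\label{eq:inner}
\end{align}
If moreover $H(x)=O(|x|^\lambda)$ at infinity for some $\lambda<2\alpha$,
then
\begin{equation}\label{eq:pos}
x_f(t)=\xi\sqrt t+o(t^\alpha).
\end{equation}
\end{theorem}

\noindent{\bf Proof.} The pair $(u_T,v_T)(x,t)=(u,v)(\sqrt Tx,Tt)$ solves
\eqref{eq:eps} with $\eps=T^{-\gamma}$. We write $w_T$ and $\mu_T$ for
the associated functions, and we set $P_*=(\xi,1)$. Note that
$\eps\sqrt T=T^\alpha$.

\step{1} We estimate $\psi=w_T-\bar w$ in $L^2$. By \eqref{eq:w},
\begin{equation}\label{eq:psi}
\partial_t(\tilde\sigma\psi+g)=\psi_{xx},\qquad
g=(\sigma_1-\sigma_2)\mu_T,
\end{equation}
where $\tilde\sigma\in\Sigma$ is the difference quotient of $E$ between
$w_T$ and $\bar w$. Put $H_T(x)=T^{-1/2}H(\sqrt Tx)$ and
$Y=H_T+\int_0^t\psi_x\,ds$. This is well defined, since
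$|\psi_x|\le C_Tt^{-1/2}$ for $t\le2$. We have $Y_t=\psi_x$ and
$Y_x=\tilde\sigma\psi+g$. With the weight $\varrho=e^{-\sqrt{1+x^2}}$,
\[
\frac12\frac d{dt}\int\varrho Y^2
=-\int\varrho\psi(\tilde\sigma\psi+g)-\int\varrho'Y\psi
\le-c\int\varrho\psi^2+C\int\varrho(g^2+Y^2).
\]
Testing the equation for $u_T$ with $\varrho$ gives
$\int_0^2\!\int\varrho\mu_T^{m+n}\le C\eps^\nu$. By the inequalities of
H\"older and Gronwall,
\begin{equation}\label{eq:L2}
\int_0^2\!\!\int\varrho\psi^2\le C\int\varrho H_T^2+C\eps^{2(1+\theta)} .
\end{equation}
The right-hand side tends to zero by \eqref{eq:H} and dominated
convergence.

\step{2} We prove everything except \eqref{eq:pos}. At each point $P$
with $0<t<2$, the function $\bar w$ is differentiable and $\bar w_x>0$.
Rescale about $P$ by a small fixed $r$. By \eqref{eq:L2}, Theorem
\ref{t:layer}(i) applies for large $T$. It shows that, on $Q_{r/2}(P)$,
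\[
\mu_T\le C\eps,\qquad \limsup_{T\to\infty}\,\sup|w_T-\bar w|=o(r).
\]
A covering argument now shows that $\mu_T=O(\eps)$ and $w_T\to\bar w$,
locally uniformly. This proves \eqref{eq:outer}.

In particular, $w_T(\cdot,1)$ has zeros in $[-L,L]$, and all of them tend
to $\xi$. Let $x_T$ be one of them. Remark \ref{r:fast} applies at $P_*$
and gives \eqref{eq:inner} with $x_f(T)=\sqrt Tx_T$. By \eqref{eq:lip},
every other zero lies within $O(\eps)$ of $x_T$. In that range
$\partial_xw_T\to J$ by \eqref{eq:inner}, so the zero is unique.

\step{3} Suppose that $H=O(|x|^\lambda)$, where we may assume
$0\le\lambda<2\alpha$. Then $|H_T|\le C\eps^{(1-\lambda)\nu/2}(1+|x|)$
and $(1-\lambda)\nu/2>1$. So the right-hand side of \eqref{eq:L2} is at
most $C\eps^{2(1+\kappa)}$ for some $\kappa\in(0,\theta]$.

Choose $\rho\le\frac14$ with $\rho^{-\kappa}\ge2C_0$, and take $\eta$
from Lemma \ref{l:lin}. Put $r_j=r_0\rho^j$ and
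$d_j=\Lambda\eps(\eps/r_j)^\kappa$. We claim that
\begin{equation}\label{eq:dj}
\|\psi\|_{Q_{r_j}(P_*)}\le d_j\qquad\text{as long as }r_j\ge K\eps,
\end{equation}
provided that $r_0$ is small, then $\Lambda$ is large, and then $K$ is
large. For $j=0$ this follows from \eqref{eq:L2}. Assume it for some $j$.
On $Q_{r_j}(P_*)$, both $\bar w$ and $w_T$ then differ from $J(x-\xi)$ by
an arbitrarily small multiple of $r_j$ in the averaged norm. As in Step 1
of the proof of Theorem \ref{t:layer}, the rescaled coefficient
$\tilde\sigma$ is within $\eta/2$ of the flat function $E'(x-\xi)$. Lemma
\ref{l:mu} gives
$\|g\|_{Q_{3r_j/4}(P_*)}\le C\eps(\eps/r_j)^\theta\le\eta d_j/2$. We may
thus apply Lemma \ref{l:lin} to \eqref{eq:psi} with $f=\psi/d_j$. This
yields $\|\psi\|_{Q_{r_{j+1}}(P_*)}\le2C_0d_j\le d_{j+1}$ and proves
\eqref{eq:dj}.

Consequently, for each fixed $R\ge K$,
\begin{equation}\label{eq:R}
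\limsup_{T\to\infty}\ \eps^{-1}\|w_T-J(x-\xi)\|_{Q_{R\eps}(P_*)}
\le CR^{-\kappa}.
\end{equation}
Let $d=|x_T-\xi|$. Comparing \eqref{eq:R} for $R=K$ with \eqref{eq:lip}
for $P_0=(x_T,1)$, we get $Jd\le C\eps+o(d)+C\sqrt{\eps d}$. Hence
$d=O(\eps)$. Theorem \ref{t:layer}(iii) now shows that
$w_T-J(x-x_T)=o(\eps)$ on $Q_{R\eps}(P_*)$, so
$\limsup Jd/\eps\le CR^{-\kappa}$. Since $R$ is arbitrary, $d=o(\eps)$,
which is \eqref{eq:pos}. \hfill$\Box$

\begin{remark}
By \eqref{eq:inner}, the reaction rate in the front is asymptotic to
$t^{-(m+n)\gamma}U_J^mV_J^n(z)$. For $m=n=1$ this gives the width
$t^{1/6}$ and the height $t^{-2/3}$ for all positive $D_A,D_B$. The
condition $\lambda<2\alpha$ cannot be relaxed to $\lambda=2\alpha$.
Indeed, let $\sigma_1=\sigma_2$ and add $(1+|x|)^{2\alpha-1}$ to $u_0$ in
the model data. Then $u-v$ solves a heat equation, and its zero is
displaced by a distance of exact order $t^\alpha$.
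\end{remark}

\section{Ultra-singular solutions and the tail of the front}\label{s:tail}

We now follow $v$ across the front into the region occupied by $u$. Let
$n>1$. By Lemma \ref{l:front},
\[
V_J(z)\sim c_*z^{-\beta}\ \text{ as }z\to+\infty,\qquad
\beta=\frac{m+2}{n-1},\qquad c_*^{\,n-1}=\beta(\beta+1)J^{-m}.
\]
Since $\gamma(1+\beta)=1/(n-1)$, the profile \eqref{eq:pred} suggests
that $v$ is of order $t^{-1/(n-1)}$ on the diffusive scale. Substituting
$u=W(\zeta)$ and $v=t^{-1/(n-1)}\Phi(\zeta)$, with $\zeta=x/\sqrt t$,
into the equation for $v$ leads to
\begin{equation}\label{eq:Phi}
\Phi''+\sigma_2\Big(\frac\zeta2\,\Phi'+\frac{\Phi}{n-1}\Big)=W^m\Phi^n
\quad(\zeta>\xi),\qquad
\lim_{\zeta\to\xi^+}(\zeta-\xi)^\beta\Phi(\zeta)=c_* .
\end{equation}
The corresponding solution is infinite along the whole curve
$x=\xi\sqrt t$. It is the analogue of the ultra-singular solution of
\cite{GM}. Given $\Phi$, we define the continuous positive function
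\[
\phi(y)=\frac{W(\xi+y)}{Jy}\ \ (y<0),\qquad \phi(0)=1,\qquad
\phi(y)=\frac{y^\beta\,\Phi(\xi+y)}{c_*}\ \ (y>0).
\]

\begin{theorem}\label{t:tail}
Let $n>1$. Assume \eqref{eq:H}, and suppose that $\liminf u_0(x)>0$ and
$v_0(x)=o(x^{-2/(n-1)})$ as $x\to+\infty$. Then \eqref{eq:Phi} has
exactly one positive solution that decays faster than every power of
$\zeta$, and
\begin{equation}\label{eq:quot}
\lim_{t\to\infty}\frac{v(x_f(t)+y\sqrt t,\,t)}{t^{-\gamma}V_J(yt^\gamma)}
=\phi(y)\qquad\text{locally uniformly in }y\in\R .
\end{equation}
If $m>1$, the symmetric statement holds for $u$.
\end{theorem}

\noindent{\bf Proof.} We keep the notation of Section \ref{s:long} and
put $S_T=T^{1/(n-1)}v_T=\eps^{-1-\beta}v_T$. Then
\begin{equation}\label{eq:S}
\sigma_2\partial_tS_T=\partial_{xx}S_T-u_T^mS_T^n .
\end{equation}
We use the following standard bound \cite{BF}: if $S\ge0$ and
$\sigma_2S_t\le S_{xx}-\lambda S^n$ in $Q_r(P)$ for a constant
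$\lambda>0$, then
\begin{equation}\label{eq:KO}
S(P)\le C(\lambda r^2)^{-1/(n-1)} .
\end{equation}

\step{1} We show that $Z=c_*J^\beta u_T^{-\beta}$ almost solves
\eqref{eq:S} between the two scales. Let $T\to\infty$ and $P\to P_*$, and
suppose that $d=u_T(P)$ satisfies $d/\eps\to\infty$. Note that $d\to0$.
Use \eqref{eq:lip}, with $P_0$ a zero of $w_T$ at the same time as $P$,
together with $\mu_T=O(\eps)$. This gives
\[
\tilde u(y,s):=d^{-1}u_T\big(P+(dy,d^2s)\big)\to1+Jy
\]
locally uniformly in $\{1+Jy>0\}$. By \eqref{eq:KO}, the function
$\tilde S=d^\beta S_T(P+(dy,d^2s))$ is locally bounded there, with bounds
that do not depend on the sequence. Moreover,
\[
\sigma_1\tilde u_s-\tilde u_{yy}
=-(\eps/d)^{1+\beta}\tilde u^m\tilde S^n,\qquad
\sigma_2\tilde S_s-\tilde S_{yy}=-\tilde u^m\tilde S^n .
\]
So $\tilde u$ converges in $C^{2,1}_{\rm loc}$. At the point $P$ we
therefore have $\partial_xu_T\to J$, $u_T\partial_{xx}u_T\to0$ and
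$u_T\partial_tu_T\to0$. Note also that
$u_T^mZ^n=\beta(\beta+1)J^2u_T^{-2}Z$.

It follows that there is $C_*\ge1$ with this property. For every $\eta>0$
there are $K$ and $r_0$ such that, for large $T$,
\begin{equation}\label{eq:Z}
|Z_{xx}-\sigma_2Z_t-u_T^mZ^n|\le\eta\,u_T^mZ^n,\qquad S_T\le C_*Z
\end{equation}
on the set $G=\overline{Q_{r_0}(P_*)}\cap\{u_T\ge K\eps\}$.

Next let $K$ be large and fixed, and consider points $P\to P_*$ with
$u_T(P)=K\eps$. By \eqref{eq:lip} they lie within $O(\eps)$ of a zero of
$w_T$. By Theorem \ref{t:layer}(iii), $S_T/Z$ converges at these points
to $V_J(z)U_J(z)^\beta/(c_*J^\beta)$, where $U_J(z)=K$. This number tends
to $1$ as $K\to\infty$. Increasing $K$ and then decreasing $r_0$, we may
thus assume that
\begin{equation}\label{eq:Zb}
|S_T/Z-1|\le\eta\quad\text{on }G\cap\{u_T=K\eps\}.
\end{equation}

\step{2} We prove that
\begin{equation}\label{eq:match}
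y^\beta S_T(x_T+y,1)\to c_*\qquad\text{whenever }T\to\infty,\ y\to0,\
y/\eps\to+\infty .
\end{equation}
Fix $\vartheta\in(0,1)$, and take $\eta\le\vartheta$ so small that
\[
(1+\vartheta)^n>(1+\vartheta)(1+\eta)+\eta,\qquad
(1-\vartheta)^n<(1-\vartheta)(1-\eta)-\eta .
\]
With $G$ as in Step 1 and $t_1=1-r_0^2$, define the barriers
\[
S^\pm=(1\pm\vartheta)Z\pm b(t),\qquad b(t)=M(t-t_1)^{-\beta/2}.
\]
Where $b\ge C_*Z$, we have $S^-\le0\le S_T\le S^+$ by \eqref{eq:Z}. This
covers the part of $G$ near $t=t_1$. For large $M$, independent of $T$,
it also covers the side $x=\xi+r_0$, on which $u_T\ge cr_0$. The side
$x=\xi-r_0$ does not meet $G$, because there $u_T=\mu_T\le C\eps<K\eps$.

Where $b<C_*Z$, we have $t-t_1\ge cM^{2/\beta}u_T^2$. Hence
\[
\sigma_2|b'|\le CM^{-2/\beta}u_T^{-2}Z\le\eta\,u_T^mZ^n
\]
if $M$ is large. By \eqref{eq:Z} and the choice of $\eta$, in this region
$S^+$ is a supersolution of \eqref{eq:S}, and $S^-$ is a subsolution
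wherever it is positive. In view of \eqref{eq:Zb}, the maximum principle
gives $S^-\le S_T\le S^+$ on $G$.

At the points in \eqref{eq:match} we have $u_T=Jy(1+o(1))$ by
\eqref{eq:lip}. These points eventually lie in $G$, and there
$Z=c_*y^{-\beta}(1+o(1))$, while $b(1)$ is fixed. Since $\vartheta$ is
arbitrary, \eqref{eq:match} follows.

\step{3} We bound $S_T$ far from the front. System \eqref{eq:uv} is
competitive, so it preserves the order in which $u$ is larger and $v$ is
smaller. Choose $c_1>0$ and $x_1\ge0$ such that $u_0\ge c_1$ and
$v_0\le c_2:=\sigma_1c_1/(2\sigma_2)$ on $(x_1,\infty)$. Let
$(\underline u,\underline v)$ be the solution whose data are $(c_1,c_2)$
for $x>x_1$ and $(0,c_2+\|v_0\|_\infty)$ for $x<x_1$. Then
$u\ge\underline u$, and $\underline u$ is nondecreasing in $x$. Theorem
\ref{t:long} applies to this solution, so $\underline u(L\sqrt t,t)$ has
a positive limit if $L$ is large. On bounded time intervals,
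$\underline u$ is at least a constant multiple of the solution of the
heat equation with the same data. Therefore $u\ge c>0$ for
$x\ge L\sqrt t+x_1$ and all $t>0$.

Fix $(x_0,t_0)$ with $x_0\ge4L\sqrt{t_0}$. For large $T$ we have
$u_T\ge c$ on $I\times(0,t_0]$, where $I=(x_0/2,3x_0/2)$. Also,
$S_T(\cdot,0)\to0$ uniformly on $I$, by the assumption on $v_0$. The
function
\[
\sup_IS_T(\cdot,0)+C(x-x_0/2)^{-2/(n-1)}+C(3x_0/2-x)^{-2/(n-1)}
\]
is a supersolution, so $S_T\le Cx_0^{-2/(n-1)}$ on the middle half of
$I$. Comparison with the heat equation on that interval gives
\begin{equation}\label{eq:gauss}
\limsup_{T\to\infty}S_T(x_0,t_0)\le Cx_0^{-2/(n-1)}e^{-cx_0^2/t_0}.
\end{equation}

\step{4} We identify the limit of $S_T$ in
$D=\{t>0,\ x>\xi\sqrt t\}$. By \eqref{eq:outer} and \eqref{eq:KO}, the
family $S_T$ is precompact in $C_{\rm loc}(D)$ as $T\to\infty$. Let
$\mathcal F$ be the set of its limit points. This set is compact and
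invariant under the maps
$S\mapsto\lambda^{1/(n-1)}S(\sqrt\lambda x,\lambda t)$, $\lambda>0$. Its
members solve $\sigma_2S_t=S_{xx}-\bar w^mS^n$. By \eqref{eq:match},
\eqref{eq:gauss} and the invariance, the functions
$t^{1/(n-1)}S(\zeta\sqrt t,t)$ are asymptotic to
$c_*(\zeta-\xi)^{-\beta}$ as $\zeta\to\xi^+$ and decay faster than every
power as $\zeta\to\infty$. Both statements are uniform in $t$ and in
$S\in\mathcal F$. By the strong maximum principle, each $S$ is positive.

Put $s=4+2/(n-1)$, and choose $L_1>|\xi|$ so large that $Y=tx^{-s}$
satisfies $\sigma_2Y_t\ge Y_{xx}$ for $x\ge L_1\sqrt t$. Let
\[
\Lambda=\sup\{S_1(x,t)/S_2(x,t):\ S_1,S_2\in\mathcal F,\
\xi<x/\sqrt t\le L_1\}.
\]
By invariance the supremum may be taken at $t=1$. Hence
$1\le\Lambda<\infty$, and it is attained if $\Lambda>1$.

For any $S_1,S_2\in\mathcal F$, the function $(S_1-\Lambda S_2)^+$ is a
subsolution of the heat equation for $x>L_1\sqrt t$, and it vanishes on
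$x=L_1\sqrt t$. In this region $S_1/Y\to0$ as $t\to0$, and also as
$x\to\infty$ with $t$ bounded. So $(S_1-\Lambda S_2)^+$ lies below every
positive multiple of $Y$, and hence $S_1\le\Lambda S_2$ throughout $D$.

If $\Lambda>1$, then for some pair the nonnegative function
$\Lambda S_2-S_1$ vanishes at a point of $D$. At that point
\[
0\ge(\sigma_2\partial_t-\partial_{xx})(\Lambda S_2-S_1)
=\bar w^m(\Lambda^n-\Lambda)S_2^n>0,
\]
which is impossible. So $\Lambda=1$, and $\mathcal F$ consists of one
function. By invariance it has the form $t^{-1/(n-1)}\Phi(x/\sqrt t)$,
where $\Phi$ solves \eqref{eq:Phi}. Any other positive, rapidly decaying
solution of \eqref{eq:Phi} can be adjoined to $\mathcal F$ in this
argument, and so coincides with $\Phi$.

\step{5} The quotient in \eqref{eq:quot} at time $T$ equals
$v_T(x_T+y,1)/(\eps V_J(y/\eps))$. Let $y=y_T\to y_\infty$. Passing to
subsequences, it suffices to treat the following cases.

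If $y/\eps$ is bounded, the quotient tends to $1$ by \eqref{eq:inner}. If
$y/\eps\to+\infty$, the denominator is asymptotic to
$\eps^{1+\beta}c_*y^{-\beta}$. The limit is then $\phi(y_\infty)$, by
\eqref{eq:match} when $y_\infty=0$ and by Step 4 when $y_\infty>0$. If
$y/\eps\to-\infty$, the denominator is asymptotic to $J|y|$. The limit is
again $\phi(y_\infty)$, by \eqref{eq:lip} and $\mu_T=O(\eps)$ when
$y_\infty=0$, and by \eqref{eq:outer} when $y_\infty<0$. \hfill$\Box$

\begin{remark}
The assumption $n>1$ is not used when $y/\eps$ is bounded from above. So
for $n=1$, and under \eqref{eq:H} alone, \eqref{eq:quot} holds uniformly
for $-L\le y\le Lt^{-\gamma}$, for every $L$, with $\phi(y)=1$ for
$y\ge0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H. Lin. Compactness methods in the
theory of homogenization. {\em Comm. Pure Appl. Math.}, 40:803--847, 1987.

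\bibitem{BSW} G.~van Baalen, A.~Schenkel, and P.~Wittwer. Asymptotics of
solutions in $nA+nB\to C$ reaction-diffusion systems. {\em Comm. Math.
Phys.}, 210:145--176, 2000.

\bibitem{BS} M.~Z. Bazant and H.~A. Stone. Asymptotics of
reaction-diffusion fronts with one static and one diffusing reactant.
{\em Physica D}, 147:95--121, 2000.

\bibitem{BH} H.~Berestycki and F.~Hamel. Generalized travelling waves for
reaction-diffusion equations. {\em Contemp. Math.}, 446:101--123, 2007.

\bibitem{BC} H.~Brezis and M.~G. Crandall. Uniqueness of solutions of the
initial-value problem for $u_t-\Delta\varphi(u)=0$. {\em J. Math. Pures
Appl.}, 58:153--163, 1979.

\bibitem{BF} H.~Brezis and A.~Friedman. Nonlinear parabolic equations
involving measures as initial conditions. {\em J. Math. Pures Appl.},
62:73--97, 1983.

\bibitem{BO} H.~Brezis and L.~Oswald. Remarks on sublinear elliptic
equations. {\em Nonlinear Anal.}, 10:55--64, 1986.

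\bibitem{Caf} L.~A. Caffarelli. Interior a priori estimates for solutions
of fully non-linear equations. {\em Ann. of Math.}, 130:189--213, 1989.

\bibitem{CD} S.~Cornell and M.~Droz. Steady-state reaction-diffusion
front scaling for $mA+nB\to$ [inert]. {\em Phys. Rev. Lett.},
70:3824--3827, 1993.

\bibitem{CH} E.~C.~M. Crooks and D.~Hilhorst. Self-similar fast-reaction
limits for reaction-diffusion systems on unbounded domains. {\em J.
Differential Equations}, 261:2210--2250, 2016.

\bibitem{DHMP} E.~N. Dancer, D.~Hilhorst, M.~Mimura, and L.~A. Peletier.
Spatial segregation limit of a competition-diffusion system. {\em
European J. Appl. Math.}, 10:97--115, 1999.

\bibitem{Evans} L.~C. Evans. A convergence theorem for a chemical
diffusion-reaction system. {\em Houston J. Math.}, 6:259--267, 1980.

\bibitem{GR} L.~G\'alfi and Z.~R\'acz. Properties of the reaction front
in an $A+B\to C$ type reaction-diffusion process. {\em Phys. Rev. A},
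38:3151--3154, 1988.

\bibitem{GM} P.~V. Gordon and C.~B. Muratov. Self-similarity and
long-time behavior of solutions of the diffusion equation with nonlinear
absorption and a boundary source. arXiv:1201.2243, 2012.

\bibitem{HMP} S.~L. Hollis, R.~H. Martin, and M.~Pierre. Global existence
and boundedness in reaction-diffusion systems. {\em SIAM J. Math. Anal.},
18:744--761, 1987.

\bibitem{KK} Y.-E.~L. Koo and R.~Kopelman. Space- and time-resolved
diffusion-limited binary reaction kinetics in capillaries. {\em J. Stat.
Phys.}, 65:893--918, 1991.

\bibitem{Koza} Z.~Koza. The long-time behavior of initially separated
$A+B\to0$ reaction-diffusion systems with arbitrary diffusion constants.
{\em J. Stat. Phys.}, 85:179--191, 1996.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
{\em Linear and Quasilinear Equations of Parabolic Type}. Amer. Math.
Soc., Providence, 1968.

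\bibitem{Magnin} J.~Magnin. Properties of the asymptotic $nA+mB\to C$
reaction-diffusion fronts. arXiv:cond-mat/0004219, 2000.

\bibitem{SWS} A.~Schenkel, P.~Wittwer, and J.~Stubbe. Asymptotics of
solutions in an $A+B\to C$ reaction-diffusion system. {\em Physica D},
69:135--147, 1993.

\bibitem{Tartar} L.~Tartar. Compensated compactness and applications to
partial differential equations. In {\em Nonlinear Analysis and Mechanics:
Heriot-Watt Symposium IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
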